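\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The twisted relation ``commutator equals function'']{The twisted relation ``commutator equals function'' and holomorphic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a holomorphic self-map of a plane domain $U$, and let $h$ be holomorphic on $U$. Aristov found the universal Arens--Michael algebra of the relation $xy-\varphi(y)x=h(y)$ for $\varphi=\mathrm{id}$ and asked what it is for other maps. We answer this question, for all $\varphi$ and $h$, on every domain other than the plane and the punctured plane. On these two domains we answer it for all rational $\varphi$, for a residual set of entire $\varphi$, and for any $\varphi$ such that $h/(z-\varphi)$ has poles only at stable fixed points. The algebra is governed by the dynamics of $\varphi$. In particular, we show that the relation distinguishes Siegel points from Cremer points.
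\end{abstract}

\maketitle

The quantum plane, the quantum Weyl algebra and the Jordan plane are all defined by relations of the form
\begin{equation}\label{rel}
xy-\varphi(y)x=h(y).
\end{equation}
Suppose that $\varphi$ and $h$ belong to the algebra $\cO(U)$ of holomorphic functions on a domain $U\subset\CC$. Functional calculus gives a meaning to \eqref{rel} in a Banach algebra\footnote{Algebras are complex, associative and unital, and homomorphisms preserve units.} as soon as the spectrum $\Sp y$ lies in $U$. The same is true in a projective limit of Banach algebras, that is, in an \emph{Arens--Michael algebra}. In this larger class the relation has a universal realization, and our aim is to compute it.

For $\varphi=\mathrm{id}$ and $h\ne0$ this was done by Aristov \cite[Theorem~5]{Ar}. The answer is an analytic Ore extension of a product of local algebras of power series, one for each zero of $h$. He asked \cite[Question~1]{Ar} for the universal algebra when the commutator is twisted by a continuous endomorphism of $\cO(U)$. Such endomorphisms are the maps $f\mapsto f\circ\varphi$ with $\varphi(U)\subset U$, so the question concerns exactly the relation \eqref{rel}.

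The closest earlier results in the twisted case are due to Pirkovskii \cite{Pi}. He treated the quantum plane and the quantum Weyl algebra \cite[Corollaries~5.14 and~5.19]{Pi}. He also constructed analytic Ore extensions under the assumption of $m$-localizability, which requires the endomorphism and the skew derivation to be bounded in each seminorm of a defining submultiplicative family \cite[Sec.~4.1]{Pi}. For $h=0$ he gave a description by an analytic tensor algebra \cite[Proposition~4.9]{Pi}, whose seminorms are hard to compute in general. The introduction to Kosenko's paper \cite{Ko} surveys these results and lists general Ore extensions as out of reach. The Jordan plane and the quantum plane are studied further in \cite{Pe} and \cite{Ar2}.

We need no localizability assumption. Let $\varphi\ne\mathrm{id}$, and suppose that $U$ omits at least two points or that $\varphi$ is rational. Theorem~\ref{main} shows that, for every $h$, the universal algebra is an explicit algebra of series whose underlying space is one of
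$$
\cO(U)\ptn\cO(\CC),\qquad \cO(U)[[t]],\qquad \mathscr F_d\ptn\cO(U).
$$
Here $\mathscr F_d$ is the algebra of free entire functions in $d=\deg\varphi$ variables. For instance, the relation $xy-y^2x=1$ leads to free entire functions of the two elements $x$ and $yx$, with entire functions of $y$ as right coefficients.

The remaining maps are the transcendental self-maps of the plane and the punctured plane. Theorem~\ref{orbit} treats all of them when the poles of $h/(z-\varphi)$ are stable fixed points, and Theorem~\ref{generic} treats all $h$ for a residual set of entire maps. In the last section we show that at an unstable pole the answer can depend on small divisors (Theorem~\ref{cremer}). We do not settle all transcendental cases. In particular, the following part of Aristov's question is left open.

\begin{question}
What is the universal algebra for a transcendental $\varphi$ not covered by Theorem~\ref{generic} when $h/(z-\varphi)$ has unstable poles? What is it for $xy-e^yx=1$?
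\end{question}

\subsection*{The universal algebra and statement of the main theorems}

We write $z$ for the identity function, $|f|_K$ for the supremum of $|f|$ on $K$ (zero if $K=\varnothing$), and $f[z,\zeta]$ for the holomorphic function $(f(z)-f(\zeta))/(z-\zeta)$.

Let $\varphi,h\in\cO(U)$. A \emph{solution} is a pair $(x,y)$ in an Arens--Michael algebra such that $\Sp y\subset U$ and \eqref{rel} holds. Let $E(U)$ be the quotient of the Arens--Michael free product of $\cO(\CC)$ and $\cO(U)$ \cite[Sec.~4]{Pi2} by the closed ideal generated by the relation; cf.\ \cite[Proposition~12]{Ar}. It contains a solution $(x,y)$ that is taken to any other solution by a unique continuous homomorphism, and it is topologically generated by $x$ and the elements $f(y)$. This is the \emph{universal algebra}.

From now on $\varphi\ne\mathrm{id}$, and
$$
g:=\frac{h}{z-\varphi}.
$$
This is a meromorphic function whose poles are fixed points of $\varphi$. If $\varphi(U)\subset U$, we denote the $n$th iterate of $\varphi$ by $\varphi_n$, abbreviate $\varphi_n(z)$ to $z_n$, and put
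$$
K_n:=\{z\in U:\ z_0,z_1,\dots,z_n\in K\}.
$$

A self-map $\varphi$ is called \emph{confined} if every compact subset of $U$ lies in a compact $K\subset U$ with $\varphi(K)\subset K$. It is called \emph{escaping} if for every compact $K\subset U$ the set $K_n$ is empty for large $n$.

A function $\varphi\in\cO(U)$, not necessarily a self-map, is called \emph{expanding} if every compact subset of $U$ lies in a compact $Q\subset U$ such that
\begin{equation}\label{exp}
\varphi^{-1}(Q)\subset\Int Q.
\end{equation}
In this case $\varphi\colon\varphi^{-1}(U)\to U$ is proper. Hence all points of $U$ have the same finite number $d$ of preimages, counted with multiplicity; we call $d$ the \emph{degree}. For a word $w=i_1\dots i_n$ in the alphabet $\{0,\dots,d-1\}$ put $|w|:=n$ and
$$
x_w:=(y^{i_1}x)(y^{i_2}x)\cdots(y^{i_n}x),
$$
with $x_w=1$ for the empty word.

In the next theorem, to say that $E(U)$ \emph{consists of} certain series means that these series converge, that each element is the sum of exactly one of them, and that the indicated seminorms generate the topology. The coefficients belong to $\cO(U)$, the set $K\subset U$ is an arbitrary compact set, and $\rho>0$ is arbitrary.

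\begin{theorem}\label{main}
Let $U$ be a domain in $\CC$, and let $\varphi,h\in\cO(U)$ with $\varphi\ne\mathrm{id}$.

\emph{(A)} If $\varphi$ is confined, then $E(U)$ consists of the series $\sum_n f_n(y)x^n$ for which all the seminorms $\sum_n\rho^n|f_n|_K$ are finite.

\emph{(B)} If $\varphi$ is escaping, then $g$ is holomorphic and $E(U)$ consists of all series $\sum_n f_n(y)t^n$, where $t:=x-g(y)$, with the seminorms $|f_n|_K$.

\emph{(C)} If $\varphi$ is expanding of degree $d$, then $E(U)$ consists of the series $\sum_w x_wf_w(y)$ for which all the seminorms $\sum_w\rho^{|w|}|f_w|_K$ are finite.

\emph{(D)} Let $\varphi(U)\subset U$. If $\CC\setminus U$ has at least two points, or if $\varphi$ is rational, then one of \emph{(A)}, \emph{(B)}, \emph{(C)} applies.
\end{theorem}

The multiplication in the three cases is determined, respectively, by formula \eqref{left} below, by $tf(y)=f(\varphi(y))t$, and by formula \eqref{right} below. The algebra in (A) is an analytic Ore extension, and this part can also be deduced from \cite[Sec.~4.1]{Pi}.

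Parts (A) and (B) are special cases of a result on arbitrary self-maps, which we now prepare to state. Let $\varphi(U)\subset U$. The operator
$$
\delta f:=g\cdot(f-f\circ\varphi)=h\cdot f[z,\varphi]
$$
is a skew derivation of $\cO(U)$. Let $P$ be the corresponding algebraic Ore extension. Its elements are the polynomials $a=a(z,X)=\sum_n f_n(z)X^n$, with coefficients written on the left, and its product $*$ satisfies $X*f=(f\circ\varphi)X+\delta f$.

A fixed point $\lambda$ is \emph{stable} if it has arbitrarily small open neighborhoods that $\varphi$ maps into themselves. Attracting fixed points and Siegel points are stable. Let $U^\circ$ be $U$ with the unstable poles of $g$ removed. For each stable pole $\lambda$ choose an open neighborhood $D_\lambda$ with $\varphi(D_\lambda)\subset D_\lambda$. We take these so small that their closures are compact subsets of $U^\circ$, are pairwise disjoint, and form a locally finite family in $U$. Put $D:=\bigcup_\lambda D_\lambda$ and
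$$
\gamma:=g\ \text{ on }U^\circ\setminus D,\qquad \gamma:=0\ \text{ elsewhere in }U.
$$
The function $\gamma$ is bounded on compact subsets of $U^\circ$.

For fixed $z\in U$, expand the ordinary polynomial $a(z,\cdot)$ by Newton's interpolation formula, taking as nodes the values of $\gamma$ along the orbit of $z$:
\begin{equation}\label{newton}
a(z,X)=\sum_n c_n(a,z)\,\omega_n(z,X),\qquad
\omega_n(z,X):=\prod_{i=0}^{n-1}\bigl(X-\gamma(z_i)\bigr).
\end{equation}
Thus $c_n(a,z)$ is the divided difference of $a(z,\cdot)$ at $\gamma(z_0),\dots,\gamma(z_n)$. Let $\mathscr P$ be the Hausdorff completion of $P$ with respect to the seminorms
\begin{equation}\label{semi}
\|a\|_{K,\rho}:=\sum_n\rho^n\,|c_n(a,\cdot)|_{K_n}
\qquad(K\subset U^\circ\text{ compact},\ \rho>0).
\end{equation}

\begin{theorem}\label{orbit}
Let $\varphi\ne\mathrm{id}$ be a holomorphic self-map of a domain $U$, and let $h\in\cO(U)$.

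\emph{(A)} The product of $P$ extends to $\mathscr P$ and makes it an Arens--Michael algebra, in which $(X,z)$ is a solution.

\emph{(B)} If $(x,y)$ is a solution in an Arens--Michael algebra $B$ and $\Sp y\subset U^\circ$, then there is a unique continuous homomorphism $\mathscr P\to B$ taking $X$ to $x$ and $z$ to $y$.

In particular, $E(U)=\mathscr P$ whenever all poles of $g$ are stable.
\end{theorem}

\begin{remark}\label{nopoles}
Suppose that $g$ has no poles, as happens for $h=0$. The usual substitution $t=X-g$, which removes an inner skew derivation, gives $t*f=(f\circ\varphi)*t$. By induction, the $n$th power of $t$ in $P$ is $\omega_n$. Moreover, for fixed $n$, every compact subset of $U$ lies in some $K_n$. So $E(U)$ consists of the series $\sum_n f_n(y)t^n$ for which all the seminorms $\sum_n\rho^n|f_n|_{K_n}$ are finite.
\end{remark}

The third theorem puts no restriction on the poles.

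\begin{theorem}\label{generic}
Let $\varphi$ and $h$ be entire, and suppose that $\min_{|z|=r_j}|\varphi(z)|>r_j$ for an increasing sequence $r_j\to\infty$. Then $\varphi$ is expanding on each disk $U_j=\{|z|<r_j\}$, and $E(\CC)$ is the projective limit of the algebras $E(U_j)$ described in Theorem~\ref{main}\,\emph{(C)}.
\end{theorem}

The hypothesis holds for all transcendental entire functions of order less than $1/2$; see \cite[Theorem~1.1]{ORS}. It also holds on a dense $G_\delta$ subset of $\cO(\CC)$. Indeed, the functions admitting such a radius greater than a given number form an open set, and this set contains all polynomials of degree at least~$2$.

We first prove Theorem~\ref{orbit}, and then Theorems~\ref{main} and~\ref{generic}.

\subsection*{Proof of Theorem~\ref{orbit}}

All our commutation rules come from one lemma, in which $\varphi$ need not be a self-map.

\begin{lemma}\label{division}
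Let $(x,y)$ be a solution in $B$. Suppose that finitely many $u_i,v_i\in\cO(U)$ and a function $G\in\cO(U\times U)$ satisfy
$$
\sum_i u_i(z)v_i(\zeta)=(\zeta-\varphi(z))\,G(z,\zeta).
$$
Then $\sum_i u_i(y)\,x\,v_i(y)=h(y)G(y,y)$.
\end{lemma}

\begin{proof}
The formula $(u\otimes v)\cdot b=u(y)\,b\,v(y)$ extends to a continuous action of $\cO(U\times U)=\cO(U)\ptn\cO(U)$ on $B$. By \eqref{rel}, the function $\zeta-\varphi(z)$ takes $x$ to $h(y)$. Since $h(y)$ commutes with all functions of $y$, the function $G$ takes $h(y)$ to $h(y)G(y,y)$.
\end{proof}

For a self-map $\varphi$ we may take $G(z,\zeta)=f[\zeta,\varphi(z)]$, which gives
\begin{equation}\label{left}
xf(y)=(f\circ\varphi)(y)\,x+(\delta f)(y)\qquad(f\in\cO(U)).
\end{equation}
So every solution defines a homomorphism
$$
\tau\colon P\to B,\qquad \sum_n f_nX^n\mapsto\sum_n f_n(y)x^n.
$$
We shall compare $\|\tau(a)\|$ with the seminorms \eqref{semi} in both directions. The first estimate uses representations attached to orbits. This is a classical device (see \cite{OS}); for the quantum plane it is used for a similar purpose in \cite{Ar2}.

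\begin{proposition}\label{lower}
For every compact $K\subset U^\circ$ and every $\rho>0$ there is a solution in a Banach algebra such that $\Sp y\subset U^\circ$ and $\|a\|_{K,\rho}\le2\|\tau(a)\|$ for all $a\in P$.
\end{proposition}

\begin{proof}
Enlarging $K$, we may assume that it contains every $\overline{D_\lambda}$ that it meets. Put $M:=|\gamma|_K$. Since $\rho$ can be doubled, it suffices to find a solution with $\Sp y\subset K$ such that
\begin{equation}\label{coef}
\rho^n|c_n(a,z)|\le\|\tau(a)\|\qquad(a\in P,\ n\ge0,\ z\in K_n).
\end{equation}
It will be the direct sum of two solutions.

(1) Consider the pairs $(n,z)$ such that $z_0,\dots,z_n\in K\setminus D$. Equip the space with basis $e_0,\dots,e_n$ with the $\ell^1$-norm for which $\|e_k\|=\rho^k$. Define operators acting on the right by
$$
e_ky=z_ke_k,\qquad e_kx=g(z_k)e_k+e_{k+1}\qquad(e_{n+1}:=0).
$$
Then
$$
e_k(xy-\varphi(y)x)=g(z_k)(z_k-z_{k+1})e_k=h(z_k)e_k,
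$$
so $(x,y)$ is a solution. Also
$$
e_0\tau(a)=e_0\,a(z,x)=\sum_{k\le n}c_k(a,z)e_k,
$$
which gives \eqref{coef} for this pair. We have $\|x\|\le\rho+M$, and $y$ is diagonal with entries in $K$. Hence the $\ell^\infty$-product of these solutions over all such pairs is a solution with $\Sp y\subset K$.

(2) If $z\in K_n$ and one of $z_0,\dots,z_n$ lies in $D$, then $z$ belongs to the compact invariant set $Q:=\bigcap_m K_m$. This set contains every $\overline{D_\lambda}$ that meets $K$. Let $A$ be the Banach algebra of continuous functions on $Q$ that are holomorphic on $Q\cap D$. It is preserved by $f\mapsto f\circ\varphi$ and by $\delta$. The inequality $|\delta f|\le2M|f|_Q$ holds on $Q\setminus D$, and therefore on all of $Q$ by the maximum principle.

Consider the space of sequences $(f_n)_{n\ge0}$ in $A$ with finite norm $\sum_n(\rho+M)^n|f_n|_Q$. On it we have the bounded operators
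$$
y(f_n)=(zf_n),\qquad x(f_n)=(f_{n-1}\circ\varphi+\delta f_n)\qquad(f_{-1}:=0).
$$
Clearly $\Sp y\subset Q$, and the identity $\delta(zf)=\varphi\,\delta f+hf$ shows that $(x,y)$ is a solution. For $a=\sum f_nX^n$, the operator $\tau(a)$ takes $(1,0,0,\dots)$ to $(f_n)$. Finally, $X\omega_k=\omega_{k+1}+\gamma(z_k)\omega_k$. So for $z\in Q$ we obtain
\begin{equation}\label{change}
\sum_k\rho^k|c_k(a,z)|\le\sum_n(\rho+M)^n|f_n(z)|.
\end{equation}
The right-hand side is at most $\|\tau(a)\|$. This gives \eqref{coef} for the remaining pairs.
\end{proof}

The opposite estimate is the main step. We continue the resolvent of $y$, multiplied by $\omega_n$, to the complement of $K_n$, and then apply the Cauchy--Green formula, in the spirit of Dyn'kin's functional calculus \cite{Dy}.

\begin{proposition}\label{upper}
Let $(x,y)$ be a solution in a Banach algebra, with $\Sp y\subset U^\circ$. Then there are a compact $K\subset U^\circ$ and $C,\rho>0$ such that $\|\tau(a)\|\le C\|a\|_{K,\rho}$ for all $a\in P$.
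\end{proposition}

\begin{proof}
(1) \emph{Continuation of the resolvent.} Put $R(\zeta):=(\zeta-y)^{-1}$ and, away from the poles of $g$,
$$
T(\zeta):=\varphi[\zeta,y]\,x+h[\zeta,y]-g(\zeta).
$$
From \eqref{rel} and $h(\zeta)=g(\zeta)(\zeta-\varphi(\zeta))$ we get
\begin{equation}\label{inter}
\begin{split}
(\zeta-y)T(\zeta)&=\varphi(\zeta)x-xy+h(\zeta)-g(\zeta)(\zeta-y)\\
&=(x-g(\zeta))(\varphi(\zeta)-y).
\end{split}
\end{equation}
Let $V_m$ be the open set of all $\zeta\in U$ such that $\zeta_0,\dots,\zeta_{m-1}\in U^\circ\setminus\overline D$ and $\zeta_m\notin\Sp y$. For $\zeta\in V_m$ and $n\ge m$ put
$$
R_{m,n}(\zeta):=T(\zeta_0)\cdots T(\zeta_{m-1})\,R(\zeta_m)\prod_{i=m}^{n-1}\bigl(x-\gamma(\zeta_i)\bigr).
$$
If $m<l\le n$ and $\zeta\in V_m\cap V_l$, then repeated use of \eqref{inter} gives
$$
R(\zeta_m)\prod_{i=m}^{l-1}\bigl(x-g(\zeta_i)\bigr)=T(\zeta_m)\cdots T(\zeta_{l-1})R(\zeta_l).
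$$
Since $\gamma(\zeta_i)=g(\zeta_i)$ for $i<l$, it follows that
\begin{equation}\label{agree}
R_{m,n}=R_{l,n}\quad\text{on }V_m\cap V_l.
\end{equation}

Fix $a\in P$ and define on $V_m$
$$
H_m(\zeta):=\sum_{n\ge m}c_n(a,\zeta)R_{m,n}(\zeta).
$$
Its terms may be discontinuous, but $H_m$ is holomorphic. Indeed, by \eqref{newton},
$$
H_m(\zeta)=T(\zeta_0)\cdots T(\zeta_{m-1})R(\zeta_m)\,a_m(\zeta,x),
$$
where $a_m(\zeta,X)$ is the quotient in the division of $a(\zeta,X)$ by $\omega_m(\zeta,X)$. The latter polynomial is monic, and its coefficients are holomorphic on $V_m$. Note that $H_0(\zeta)=R(\zeta)a(\zeta,x)$ and that $H_m=0$ for $m>\deg a$.

(2) \emph{Cutoff functions.} Let $\Sigma$ be the union of $\Sp y$ and the finitely many sets $\overline{D_\lambda}$ that meet it. Choose a smooth function $\chi\colon\CC\to[0,1]$ that equals $1$ near $\Sigma$ and whose support $K$ is a compact subset of $U^\circ$ disjoint from all the other $\overline{D_\lambda}$. This choice does not depend on $a$. On $U$ put
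$$
\chi_n(\zeta):=\prod_{i=0}^n\chi(\zeta_i),\qquad\chi_{-1}:=1,\qquad\beta_m:=\chi_{m-1}-\chi_m.
$$
Then $\supp\chi_n\subset K_n$ and $\sum_{m\le n}\beta_m=1-\chi_n$.

If $\zeta\in\supp\beta_m$, then
\begin{equation}\label{supp}
\zeta_m\in\supp(1-\chi)\qquad\text{and}\qquad\zeta_0,\dots,\zeta_{m-1}\in K\setminus\overline D.
\end{equation}
Here only the exclusion of $\overline D$ needs comment. The set $K\cap\overline D$ is invariant and lies in $\Sigma$, whereas $\zeta_m\notin\Sigma$. In particular, $\supp\beta_m\subset V_m$.

(3) \emph{The integral formula.} By the last inclusion, the finite sum $S:=\sum_m\beta_mH_m$ is a smooth function on $U$. Outside $K$ it equals the holomorphic function $R(\zeta)a(\zeta,x)$. Take a smoothly bounded open set $W$ with $K\subset W\Subset U$, and write $\bar\partial=\partial/\partial\bar\zeta$. By Stokes' formula,
\begin{equation}\label{stokes}
\tau(a)=\frac1{2\pi i}\int_{\partial W}S(\zeta)\,d\zeta=\frac1\pi\int_K\bar\partial S\,dA,
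\end{equation}
where $dA$ is the area measure.

By \eqref{agree}, the value $R_{m,n}(\zeta)$ is the same for all $m\le n$ such that $\zeta\in\supp\beta_m$. Denote it by $R_n(\zeta)$, and put $R_n(\zeta)=0$ if there is no such $m$. Since the $H_m$ are holomorphic, at every point we have
$$
\bar\partial S=\sum_m(\bar\partial\beta_m)H_m
=\sum_nc_n(a,\cdot)\Bigl(\sum_{m\le n}\bar\partial\beta_m\Bigr)R_n
=-\sum_nc_n(a,\cdot)\,(\bar\partial\chi_n)\,R_n.
$$

The $n$th term vanishes outside $K_n$. On $K_n$ the chain rule gives
$$
|\bar\partial\chi_n|\le(n+1)\,|\bar\partial\chi|_K\max(1,|\varphi'|_K)^n.
$$
Let $M$ be a common bound for $\|T\|$ on $K\setminus D$, for $\|R\|$ on $\supp(1-\chi)$, and for $\|x-\gamma\|$ on $K$. By \eqref{supp}, $\|R_n\|\le M^{n+1}$ on $K_n$. Hence $\|\bar\partial S\|\le C\|a\|_{K,\rho}$ everywhere, with $C$ and $\rho$ independent of $a$. The assertion now follows from \eqref{stokes}.
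\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
By Propositions~\ref{lower} and~\ref{upper}, the family \eqref{semi} is equivalent to the family of seminorms $\|\tau(\cdot)\|$ arising from solutions in Banach algebras with $\Sp y\subset U^\circ$. These seminorms are submultiplicative, so $\mathscr P$ is an Arens--Michael algebra. Since $\|f\|_{K,\rho}=|f|_K$ for $f\in\cO(U)$, the homomorphism $\cO(U)\to\mathscr P$ is continuous, and thus it is the functional calculus of $z$. As $X*z=\varphi X+h$, this proves (A).

To prove (B), apply Proposition~\ref{upper} to the completion of $B$ with respect to each continuous submultiplicative seminorm. We find that $\tau\colon P\to B$ is continuous, so it extends to $\mathscr P$. Uniqueness holds because rational functions with poles outside $U$ are dense in $\cO(U)$.
\end{proof}

\subsection*{Proof of Theorems~\ref{main} and~\ref{generic}}

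For an expanding map, functions of $y$ have to be moved to the right of $x$. In pure algebra it is well known that a non-surjective twist produces free subalgebras; cf.\ \cite{Ja}. The next lemma supplies the estimates for an analytic version.

\begin{lemma}\label{hermite}
Let $\varphi$ be expanding of degree $d\ge1$. Every $f\in\cO(U)$ can be written uniquely as
$$
f=\sum_{i=0}^{d-1}z^i\cdot(L_if)\circ\varphi,\qquad L_if\in\cO(U).
$$
The function $\Delta f:=g\cdot\bigl(f-\sum_iz^iL_if\bigr)$ is holomorphic. The operators $L_i$ and $\Delta$ are bounded with respect to $|\cdot|_Q$ for each $Q$ satisfying \eqref{exp}, and every solution satisfies
\begin{equation}\label{right}
f(y)\,x=\sum_{i=0}^{d-1}y^ix\,(L_if)(y)+(\Delta f)(y).
\end{equation}
For $d=0$ the assertions on $\Delta$ and formula \eqref{right} hold with empty sums.
\end{lemma}

\begin{proof}
For $\zeta\in U$ let $p(\cdot,\zeta)$ be the monic polynomial of degree $d$ whose roots are the preimages of $\zeta$. Its coefficients are holomorphic in $\zeta$ by the argument principle. Define $\sum_iz^i(L_if)(\zeta)$ to be the polynomial of degree less than $d$ that interpolates $f$ at these roots, with multiplicities. This gives the required expansion. It is unique because a regular value has $d$ distinct preimages.

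Let $Q$ satisfy \eqref{exp}. Choose a cycle $\Gamma$ in $\Int Q\setminus\varphi^{-1}(Q)$ with index $1$ on the compact set $\varphi^{-1}(Q)$ and index $0$ outside $\Int Q$. For $\zeta\in Q$, Hermite's formula reads
$$
\sum_iz^i(L_if)(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{f(s)}{p(s,\zeta)}\,\frac{p(s,\zeta)-p(z,\zeta)}{s-z}\,ds.
$$
It shows that $L_if$ is holomorphic and that $|L_if|_Q\le C|f|_Q$.

The function $f(z)-\sum_iz^i(L_if)(\zeta)$ vanishes on the smooth curve $\zeta=\varphi(z)$ in $U\times U$, which is empty if $d=0$. It therefore equals $(\zeta-\varphi(z))G(z,\zeta)$ with $G$ holomorphic. Then $\Delta f=h\cdot G(z,z)$ is holomorphic, and Lemma~\ref{division} gives \eqref{right}. By \eqref{exp}, $\varphi$ has no fixed points on $\partial Q$. So $g$ is bounded there, and the bound for $\Delta$ follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
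Let us prove (A). The iterates of a confined map are locally uniformly bounded, hence equicontinuous. So the forward images of a small disk about a fixed point make up a small invariant open set. Thus all fixed points are stable, and $E(U)=\mathscr P$.

In \eqref{semi} it suffices to use invariant sets $K$, for which $K_n=K$. For $z\in K$ and $M=|\gamma|_K$ we have \eqref{change}. Expanding the products $\omega_k$, we also get
$$
\sum_n\rho^n|f_n(z)|\le\sum_k(\rho+M)^k|c_k(a,z)|.
$$
Apply both inequalities with $2\rho$ in place of $\rho$ and take the supremum of each term on the left separately. This shows that \eqref{semi} is equivalent to the family $\sum_n\rho^n|f_n|_K$.

Let us prove (B). An escaping map has no fixed points, so Remark~\ref{nopoles} applies. Each sum $\sum_n\rho^n|f_n|_{K_n}$ involves only finitely many coefficients. So these sums generate the topology of coefficientwise convergence.

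Let us prove (C). Let $\mathscr X=\mathscr F_d\ptn\cO(U)$ be the Fr\'echet space of formal sums $m=\sum_w\xi_w\otimes f_w$ for which all the seminorms $|m|_{Q,\rho}:=\sum_w\rho^{|w|}|f_w|_Q$ are finite. The linear map
$$
\iota\colon\mathscr X\to E(U),\qquad m\mapsto\sum_wx_wf_w(y),
$$
is well defined and continuous, since $E(U)$ is an Arens--Michael algebra. By \eqref{right}, the span of the elements $x_wf(y)$ is stable under right multiplication by $x$ and by functions of $y$. It contains $1$, so the range of $\iota$ is dense.

Fix $\rho$ and a nonempty $Q$ satisfying \eqref{exp}. On the Banach completion of $\mathscr X$ with respect to $|\cdot|_{Q,\rho}$, define operators acting on the right by
$$
(\xi_w\otimes f)\,y=\xi_w\otimes zf,\qquad
(\xi_w\otimes f)\,x=\sum_i\xi_{wi}\otimes L_if+\xi_w\otimes\Delta f.
$$
They are bounded by Lemma~\ref{hermite}. We have $\Sp y\subset U$, and functions of $y$ act by multiplication. Uniqueness in Lemma~\ref{hermite} gives $L_i(\varphi f)=zL_if$, whence
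$$
z\,\Delta f-\Delta(\varphi f)=g\cdot(z-\varphi)f=hf.
$$
These two identities say that $(x,y)$ is a solution. So $E(U)$ acts continuously on this Banach space.

For $i<d$ we have $L_iz^i=1$, $L_kz^i=0$ for $k\ne i$, and $\Delta z^i=0$. Hence $(\xi_w\otimes1)\,y^ix=\xi_{wi}\otimes1$, and therefore $(\xi_\varnothing\otimes1)\,\iota(m)=m$. Thus $|m|_{Q,\rho}$ is bounded by a continuous seminorm of $\iota(m)$. So $\iota$ is a topological embedding of a complete space with dense range, that is, an isomorphism.

Let us prove (D). If $U$ omits two points, it is a hyperbolic surface. By the classification of self-maps of such surfaces \cite[Theorem~5.2]{Mi}, one of the following holds:
\begin{itemize}
\item for every compact $K$ we have $K\cap\varphi_n(K)=\varnothing$ for large $n$;
\item the iterates converge locally uniformly to an attracting fixed point;
\item some iterate is the identity;
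\item $\varphi$ is conformally conjugate to an irrational rotation of a disk, a punctured disk or an annulus.
\end{itemize}
In the first case $\varphi$ is escaping, and in the other three it is confined.

A rational self-map of $\CC$ is a polynomial. A nontrivial translation is escaping. The map $qz+b$ with $|q|\le1$ and $q\ne1$ is confined. For every other polynomial, large disks satisfy \eqref{exp}.

For a punctured plane we may assume that the puncture is $0$. Then $\varphi=cz^k$ with $c\ne0$ and $k\in\mathbb Z$. If $|k|\ge2$, the annuli $\{1/r\le|z|\le r\}$ with large $r$ satisfy \eqref{exp}. If $k=1$ and $|c|\ne1$, the map is escaping. Otherwise it is a constant, a rotation or an involution, and so it is confined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The set $\overline{U_j}\cap\varphi^{-1}(\overline{U_j})$ is a compact subset of $U_j$. Hence closed disks of radius slightly less than $r_j$ satisfy \eqref{exp} for the restriction of $\varphi$ to $U_j$.

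The universal properties give compatible homomorphisms $E(\CC)\to E(U_{j+1})\to E(U_j)$. They have dense ranges, since polynomials are dense in $\cO(U_j)$. In a Banach algebra the spectrum of $y$ lies in some $U_j$. So every continuous homomorphism from $E(\CC)$ to a Banach algebra factors through some $E(U_j)$. Thus $E(\CC)\to\varprojlim E(U_j)$ is a topological embedding with dense range, and hence an isomorphism.
\end{proof}

\subsection*{Invertibility and linearization at a fixed point}

For $\varphi=\mathrm{id}$, the local algebra at a zero of $h$ is determined by the order of that zero \cite{Ar}. We now show that for twisted relations even the spectrum of $y$ depends on an analytic conjugacy problem. Recall that $\varphi$ is \emph{linearizable} at a fixed point if it is locally holomorphically conjugate to its linear part. A fixed point with multiplier $e^{2\pi i\theta}$, where $\theta$ is real and irrational, is a \emph{Siegel point} in this case and a \emph{Cremer point} otherwise.

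\begin{theorem}\label{cremer}
Let $\varphi$ and $h$ be entire. Suppose that $\varphi(\lambda)=\lambda$, that $q:=\varphi'(\lambda)=e^{2\pi i\theta}$ with $\theta\in\mathbb R\setminus\mathbb Q$, and that $h(\lambda)\ne0$.

\emph{(A)} The element $y-\lambda$ is right invertible for every solution in a Banach algebra if and only if $\lambda$ is a Cremer point.

\emph{(B)} If $\varphi'$ has no zeros, the same holds with ``invertible'' in place of ``right invertible''.
\end{theorem}

Put $[j]:=1+q+\dots+q^{j-1}$ and $[n]!:=[1]\cdots[n]$. We need a weak form of known estimates for products of sines.

\begin{lemma}\label{sines}
There are infinitely many $n$ such that $|[n]!|\ge(2\pi)^{-n}$.
\end{lemma}

\begin{proof}
Take a reduced fraction $p/N$ with $|\theta-p/N|<N^{-2}$; the denominator can be arbitrarily large. Put $n=\lfloor N/2\rfloor$ and $\eta=e^{2\pi ip/N}$. For $1\le j\le n$ we have $\dist(j\theta,\mathbb Z)\ge\frac12\dist(jp/N,\mathbb Z)$. Since
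$$
4\dist(s,\mathbb Z)\le|1-e^{2\pi is}|\le2\pi\dist(s,\mathbb Z),
$$
it follows that $|[j]|\ge|1-q^j|/2\ge|1-\eta^j|/(2\pi)$. Finally, $\prod_{j=1}^{N-1}|1-\eta^j|=N$, so by symmetry $\prod_{j=1}^n|1-\eta^j|\ge\sqrt N\ge1$.
\end{proof}

We also use two classical facts.

First, a monic polynomial of degree $n$ has maximum modulus at least $(l/4)^n$ on a continuum of diameter $l$ \cite[Theorems~5.3.2 and~5.5.4]{Ra}.

Second, let $\psi$ be a germ fixing $0$ with $|\psi'(0)|=1$. If its iterates $\psi_m$ extend holomorphically to a fixed disk and are uniformly bounded there, then $\psi$ is linearizable. A conjugacy is given by any limit point of the averages $\frac1n\sum_{m<n}\psi'(0)^{-m}\psi_m$.

\begin{proof}[Proof of Theorem~\ref{cremer}]
After a translation of $y$ we may assume that $\lambda=0$. Put $h_0:=h(0)$. If $0$ is a Siegel point, it is a stable pole of $g$. Construction (2) in the proof of Proposition~\ref{lower}, with $K=\overline{D_0}$, then gives a solution in which the operator $y$ is not surjective. This proves necessity in both parts.

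Now let $0$ be a Cremer point, and let $(x,y)$ be a solution in a Banach algebra $B$. Put $u:=xy-yx$. Taking the commutator of \eqref{left} with $y$, we get $uf(y)=f(\varphi(y))u$. Hence
\begin{equation}\label{um}
(\zeta-y)\,\varphi_m[\zeta,y]\,u^m=u^m(\zeta_m-y)\qquad(\zeta\in\CC).
\end{equation}

Let us prove (A). Suppose that $yB\ne B$. A proper right ideal is not dense, so there is a bounded functional $\ell$ with $\ell(1)=1$ and $\ell(yB)=0$. By \eqref{left}, $xy^j\in[j]h_0y^{j-1}+y^jB$ for $j\ge1$. Also $u=h(y)-(y-\varphi(y))x\in h_0+yB$. By induction,
\begin{equation}\label{lead}
x^ny^{n+1}\in yB,\qquad x^ny^nu^m\in[n]!\,h_0^{n+m}+yB.
\end{equation}

Let $0<\varepsilon<1$. Since $\varphi$ is not linearizable, its iterates are not uniformly bounded on $\{|\zeta|<\varepsilon\}$. So for some $m$ this disk meets the open set $\{|\varphi_m|>\|y\|\}$. By the maximum principle, all components of that set are unbounded. It therefore contains an arc $\Gamma$ joining the disk to the unit circle, and $0\notin\Gamma$.

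For $\zeta\in\Gamma$ put $b(\zeta):=\varphi_m[\zeta,y]\,u^m(\zeta_m-y)^{-1}$. By \eqref{um}, $(\zeta-y)b(\zeta)=u^m$, whence
$$
b(\zeta)=\sum_{j=0}^n\zeta^{-j-1}y^ju^m+\zeta^{-n-1}y^{n+1}b(\zeta).
$$
By \eqref{lead}, $\ell(x^nb(\zeta))$ is a polynomial in $1/\zeta$ of degree $n+1$ with leading coefficient $[n]!\,h_0^{n+m}$. On $\Gamma$ its modulus is at most $C\|x\|^n$, with $C$ independent of $n$. The image of $\Gamma$ under $\zeta\mapsto1/\zeta$ has diameter at least $\varepsilon^{-1}-1$. Therefore
$$
|[n]!|\,|h_0|^{n+m}\Bigl(\frac{\varepsilon^{-1}-1}4\Bigr)^{n+1}\le C\|x\|^n.
$$
Taking $n$th roots along the sequence from Lemma~\ref{sines}, we obtain $|h_0|(\varepsilon^{-1}-1)\le8\pi\|x\|$. This is false for small $\varepsilon$.

Let us prove (B). By (A), $yr=1$ for some $r\in B$. Suppose that $v:=1-ry\ne0$. Then $yv=0$. For $|\zeta|<\varepsilon:=1/\|r\|$ put $v(\zeta):=(1-\zeta r)^{-1}v$. Since $y-\zeta=y(1-\zeta r)$, we have $yv(\zeta)=\zeta v(\zeta)$.

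Let $W_m$ be the component of $\{|\varphi_m|<\varepsilon\}$ containing $0$, and consider on it the holomorphic function
$$
F(\zeta):=\varphi_m[\zeta,y]\,u^m\,v(\zeta_m).
$$
By \eqref{um}, $(\zeta-y)F(\zeta)=0$. Put $k(z):=\varphi(z)/z$. Then $\varphi_m(z)/z=\prod_{i<m}k(z_i)$, so $F(0)=(k(y)u)^mv$. Moreover,
$$
k(y)uv=-\varphi(y)xv=(h(y)-xy)v=h_0v.
$$
Thus $F(0)=h_0^mv\ne0$. So $F$ is nonzero on a dense subset of $W_m$, and consequently $W_m\subset\Sp y$.

As $W_m$ is bounded, $\varphi_m$ maps it properly onto the disk $\{|\zeta|<\varepsilon\}$. This map has no critical points, so it is a covering, and hence it is biholomorphic. The inverse maps extend the iterates of the germ $\varphi^{-1}$ to a fixed disk, and they are bounded by $\|y\|$. Hence $\varphi^{-1}$ is linearizable, and so is $\varphi$. This contradiction shows that $ry=1$.
\end{proof}

The assumption on $\varphi'$ in (B) cannot be omitted. For a polynomial $\varphi$ of degree at least $2$, Theorem~\ref{main}\,(C) shows that $y-\lambda$ is never left invertible in $E(\CC)$.

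Theorems~\ref{orbit} and~\ref{cremer} together show that $E(\CC)=\mathscr P$ also when $\varphi'$ has no zeros and all unstable poles of $g$ are Cremer points. For example, take
$$
\varphi(z)=e^{2\pi i\theta}(e^z-1),\qquad h(z)=1-\varphi(z)/z,
$$
so that $g=1/z$. For every irrational $\theta$ the universal algebra is $\mathscr P$, and $y$ is invertible in it exactly when $\varphi$ is not linearizable at $0$.

Both alternatives occur. By Siegel's theorem \cite[\S\,11]{Mi}, $\varphi$ is linearizable for almost every $\theta$. On the other hand, for each $j$ the set of $\theta$ such that $|\varphi_m|\le1$ on $\{|z|\le1/j\}$ for all $m$ is closed. It contains no rational number, since no iterate of $\varphi$ is the identity, and so it is nowhere dense. Thus $y$ is invertible in the universal algebra for a residual set of $\theta$ and is not invertible for almost every $\theta$.

\begin{thebibliography}{99}

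\bibitem{Ar} O.\,Yu.~Aristov, \emph{The relation ``commutator equals function'' in Banach algebras}, Mat. Zametki \textbf{109} (2021), no.~3, 323--337. Statement numbers refer to arXiv:1911.03293.

\bibitem{Ar2} O.\,Yu.~Aristov, \emph{On two versions of holomorphic quantum plane}, arXiv:2507.14490.

\bibitem{Dy} E.\,M.~Dyn'kin, \emph{An operator calculus based on the Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI \textbf{30} (1972), 33--39.

\bibitem{Ja} A.\,V.~Jategaonkar, \emph{Ore domains and free algebras}, Bull. London Math. Soc. \textbf{1} (1969), 45--46.

\bibitem{Ko} P.~Kosenko, \emph{The Arens--Michael envelopes of Laurent Ore extensions}, Turkish J. Math. \textbf{46} (2022), 839--863; arXiv:1712.06178.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{ORS} J.\,W.~Osborne, P.\,J.~Rippon and G.\,M.~Stallard, \emph{The iterated minimum modulus and conjectures of Baker and Eremenko}, arXiv:1609.06644.

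\bibitem{OS} V.~Ostrovskyi and Yu.~Samoilenko, \emph{Introduction to the Theory of Representations of Finitely Presented $*$-Algebras.~I}, Harwood Academic Publishers, 1999.

\bibitem{Pe} D.~Pedchenko, \emph{The Arens--Michael envelopes of the Jordan plane and $U_q(\mathfrak{sl}(2))$}, J. Noncommut. Geom. \textbf{17} (2023), 81--100.

\bibitem{Pi} A.\,Yu.~Pirkovskii, \emph{Arens--Michael envelopes, homological epimorphisms, and relatively quasi-free algebras}, Trans. Moscow Math. Soc. (2008), 27--104.

\bibitem{Pi2} A.\,Yu.~Pirkovskii, \emph{Holomorphically finitely generated algebras}, J. Noncommut. Geom. \textbf{9} (2015), 215--264.

\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\end{thebibliography}

\end{document}
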